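\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}

\title[Maschke's octic via character sums]{Maschke's octic and Calabi-Yau threefold via character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Sch\"utt's modularity theorems for Maschke's octic surface and for two Calabi-Yau threefolds attached to it. We write the octic as a quadratic form in four quartics, and replace all point counts by identities between character sums.
\end{abstract}

\maketitle

\section{Introduction}

Bini and van Geemen \cite{BvG} used a large finite group to cut the cohomology of three varieties over $\QQ$ into small pieces. The varieties are Maschke's octic surface $S$, the double cover $X$ of $\PP^3$ branched along it, and a resolved Heisenberg quotient $Y$ of $X$. They conjectured that the pieces are modular, and Sch\"utt \cite{Sch} proved this. Here we give a shorter proof whose calculations can all be done by hand.

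Let $V_f$ be the $\ell$-adic representation of a newform $f$, normalised so that geometric Frobenius has trace $a_p(f)$. As in \cite{BvG,Sch}, $f120$ is the newform of weight $4$ and level $120$ with $a_7=0$, $a_{11}=4$, $a_{13}=54$. The weight $2$ newforms $f15C$, $f24B$, $f120E$ belong to the following elliptic curves, indexed by their conductors \cite{Cr}:
\begin{gather*}
E_{15}:\ y^2=x(x+1)(x+16),\qquad E_{24}:\ y^2=x(x+1)(x+4),\\
E_{120}:\ y^2=x(x+4)(x+9).
\end{gather*}
Put $U_N=H^1(E_N)(-1)$, so that $U_{15}=V_{f15C}(-1)$, and so on. Let $\chi_d$ be the character of $\QQ(\sqrt d)$. The following are isomorphisms of representations of $\mathrm{Gal}(\bar\QQ/\QQ)$, for every $\ell$.

\subsection{Theorem}\label{thmX}
{\sl For the double octic $X$ one has
\[
H^3(X)\cong V_{f120}\oplus U_{120}^{32}\oplus U_{24}^{36}\oplus U_{15}^{27}
\oplus\bigl((U_{120}\oplus U_{24}\oplus U_{15})\otimes\chi_{-1}\bigr)^{18}.
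\]}

\subsection{Theorem}\label{thmY}
{\sl For the quotient $Y$ one has
\[
H^3(Y)\cong V_{f120}\oplus U_{120}^5\oplus U_{24}^9.
\]}

\subsection{Theorem}\label{thmS}
{\sl The transcendental part of $H^2(S)$ is
\[
T_S\cong V_{f15}^5\oplus(\Sym^2V_{f1200}\otimes\chi_{-15})^{18}
\oplus(\Sym^2V_{f1200}\otimes\chi_{15})^{12}.
\]}

Here $f15$ is the CM form of weight $3$ and level $15$ of \cite{BvG,Sch}. As in \cite{Sch}, $f1200\in S_2(\Gamma_0(1200),\chi_3)$ denotes the newform attached to a $\QQ$-curve $E$ with
\begin{equation}\label{eq:j}
j(E)=192632-111328\sqrt3-145824\sqrt{-5}+84280\sqrt{-15}.
\end{equation}
Thus $V_{f1200}\cong H^1(E)$ over some number field. We take this as the specification of the form and do not recompute its level.

\medskip

The proofs of Theorems \ref{thmX} and \ref{thmY} in \cite{Sch} recover seven unknown representations from point counts on several twists, over fields $\FF_p$ and $\FF_{p^2}$. They also use tables of number fields and Livn\'e's criterion. Most of the work goes into the descent from $\QQ(i)$ to $\QQ$ and the multiplicities of the twists. Theorem \ref{thmS} is proved there through a chain of five K3 surfaces.

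In Section \ref{s:X} we obtain the descent from the fact that the Heisenberg group has, up to sign, nine real and six imaginary non-scalar involutions. The elliptic curves appear on completing squares. In Section \ref{s:Y}, symmetries of orders $3$ and $5$ make the one remaining piece congruent to $U_{120}$ and $U_{24}$. For that piece alone we quote the general modularity theorem for motives of rank two. It provides an unspecified newform, and the congruences show which one it is. Section \ref{s:S} replaces the K3 surfaces by one product formula.

Several ingredients are borrowed. Hulek and Verrill \cite{HV} explained weight two pieces by families of rational curves, and the lines in \ref{ss:lines} correspond to the rational curves on $X$ found in \cite{BvG}. Formula \eqref{eq:genus2} is the Legendre--Jacobi splitting of a genus two curve. Comparing conductors through congruences is standard, cf.~\cite{Li2}. Lemma \ref{lem:prod} is a finite field version of the classical product formula for Legendre functions.

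\subsection{Notation and set-up}\label{ss:not}

Cohomology means geometric \'etale cohomology with coefficients in $\QQ_\ell$. We have $S=\{F=0\}$ and $X=\{w^2=F\}$, where
\[
F=\sum_i x_i^8+14\sum_{i<j}x_i^4x_j^4+168x_0^2x_1^2x_2^2x_3^2.
\]
The Heisenberg group $H$ is generated by the scalars $\mu_4$ and by
\begin{align*}
h_1(x)&=(x_0,x_1,-x_2,-x_3),& h_2(x)&=(x_0,-x_1,x_2,-x_3),\\
h_3(x)&=(x_1,x_0,x_3,x_2),& h_4(x)&=(x_2,x_3,x_0,x_1).
\end{align*}
A matrix preserving $F$ acts on $X$ with $w$ fixed; then $\mu_4$ acts trivially. We use the following results of Bini and van Geemen, from which \cite{Sch} starts as well.

\begin{enumerate}
\item[(a)] \cite[\S2]{BvG} There is a group $G\subset \mathrm{GL}_4(\QQ(i))$ which preserves $F$, has $H$ as a normal subgroup, and acts on $H/\mu_4\cong\FF_2^4$ through $G/H=\mathrm{Sp}_4(\FF_2)$. Any matrix normalising $H$ and acting trivially on $H/\mu_4$ lies in $\CC^\times H$.

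\item[(b)] \cite[\S\S5--7]{BvG} $S$ and $X$ have good reduction at $p>5$. Over $\QQ(i)$, $H^3(X)$ is a direct sum of two-dimensional representations. Over $\QQ$,
\[
H^3(Y)=H^3(X)^H\cong W_1\oplus W_5^5\oplus W_9^9,\qquad \dim W_j=2.
\]
Here $W_1$ is an eigenspace of $G/H$, of Hodge type $(3,0)+(0,3)$.

\item[(c)] \cite[5.7]{BvG} Over $\QQ$ one has $T_S\cong V_{f15}^5\oplus W^{18}\oplus(W\otimes\chi_{-1})^{12}$, where $\dim W=3$ and $\det (W(1))=\chi_{-5}$.
\end{enumerate}

In character sums, $p$ is a sufficiently large prime and $\chi$ is the quadratic character of the finite field at hand. Characters vanish at $0$. By Chebotarev's theorem, traces at large primes determine a representation up to semisimplification.

\section{Reduction of Theorem \ref{thmX} to Theorem \ref{thmY}}\label{s:X}

Each of the $15$ non-trivial classes in $H/\mu_4$ contains exactly two involutions $\pm v$. They are real for nine classes and purely imaginary for six. Let $M_v\subset H^3(X)$ be the subspace on which every $h\in H$ acts by the sign $hvh^{-1}v^{-1}$. These are the non-trivial eigenspaces of $H/\mu_4$. They are Galois stable, because $H/\mu_4$ acts over $\QQ$. Put $M=M_{h_2}$.

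\subsection{Lemma}\label{lem:descent}
{\sl We have $M_v\cong M$ for real $v$ and $M_v\cong M\otimes\chi_{-1}$ for imaginary $v$. Hence
\[
H^3(X)\cong H^3(Y)\oplus M^9\oplus(M\otimes\chi_{-1})^6.
\]}

\begin{proof}
By (a) we may assume $v=gh_2g^{-1}$ with $g\in G$. Then $g$ maps $M$ onto $M_v$ and commutes with $\mathrm{Gal}(\bar\QQ/\QQ(i))$. Complex conjugation is trivial on $H/\mu_4$, so $h=g^{-1}\bar g$ lies in $\CC^\times H$. Since $h$ preserves $F$ and has entries in $\QQ(i)$, it lies in $H$.

Write $hh_2h^{-1}=\epsilon h_2$. Then $\bar v=\bar gh_2\bar g^{-1}=\epsilon v$, and $h$ acts on $M$ by $\epsilon$. For a Galois element $\sigma$ with $\sigma(i)=-i$ we obtain $\sigma g=\bar g\sigma=gh\sigma=\epsilon g\sigma$ on $M$.
\end{proof}

\subsection{The octic as a quadratic form}\label{ss:quad}

Put $s=x_0^4+x_1^4$, $t=2x_0^2x_1^2$ and
\[
\theta_1=x_0^2+x_1^2,\qquad\theta_2=x_0^2-x_1^2,\qquad\theta_3=2x_0x_1.
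\]
The squares $l_j=\theta_j^2$ are $l_1=s+t$, $l_2=s-t$, $l_3=2t$. Primed letters denote the same expressions in $x_2,x_3$. Then
\begin{equation}\label{eq:F}
F=s^2+14ss'+s'^2+3(t^2+14tt'+t'^2)=\frac12\sum_j(l_j^2+14l_jl_j'+l_j'^2).
\end{equation}
The forms $-l_1,l_2,l_3$ have sum zero. Permuting them, and their primed versions in the same way, preserves $F$. We call this the $S_3$-symmetry.

The quotient $Z=X/\langle h_1\rangle$ lies in $\PP(1^6,2)$, with equations
\[
\theta_1^2=\theta_2^2+\theta_3^2,\qquad \theta_1'^2=\theta_2'^2+\theta_3'^2,\qquad w^2=F.
\]
The sign changes of the seven coordinates act on $Z$ over $\QQ$. The quotient is $\PP^3$ with coordinates $s,t,s',t'$. Let $I,I'\subset\{1,2,3\}$ with $|I|+|I'|$ even, and write $\theta_I=\prod_{j\in I}\theta_j$, and so on. Let $P_{I,I'}\subset H^*(Z)$ be the eigenspace on which the sign changes act as they do on $w\theta_I\theta'_{I'}$. The part of $H^*(X)$ which is odd under $w\mapsto-w$ is exactly $H^3(X)$. Hence $H^3(Z)=\bigoplus P_{I,I'}$.

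The eigensheaf on $\PP^3$ belonging to $P_{I,I'}$ is the rank one sheaf of $\sqrt{Fl_Il'_{I'}}$. It vanishes where $Fl_Il'_{I'}=0$, since there a sign change with eigenvalue $-1$ fixes the fibre pointwise. By the Lefschetz trace formula, Frobenius at $p$ therefore has trace $-\Sigma(l_Il'_{I'})$ on $P_{I,I'}$, where
\[
\Sigma(g)=\sum_{(s:t:s':t')\in\PP^3(\FF_p)}\chi(Fg).
\]

On $Z$, the element $h_2$ negates $\theta_3,\theta_3'$, the element $h_3$ negates $\theta_2,\theta_2'$, and $h_4$ interchanges $P_{I,I'}$ with $P_{I',I}$. The space $M$ is given by $h_1=h_2=h_4=1$ and $h_3=-1$. It thus takes one summand from each unordered pair $I,I'$ with symmetric difference $\{1,2\}$. Similarly, $h_1=h_2=h_3=1$ means $I=I'$. Hence
\begin{gather}
M\cong P_{12,\emptyset}\oplus P_{1,2}\oplus P_{123,3}\oplus P_{13,23},\label{eq:M}\\
H^3(Y)\oplus M_{h_1}=\bigoplus_I P_{I,I}.\label{eq:diag}
\end{gather}

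\subsection{Elementary sums}

For a binary quadratic form $Q$ one has
\begin{equation}\label{eq:binary}
\sum_{\PP^1(\FF_p)}\chi(Q)=
\begin{cases}
0&\text{if $Q$ is non-degenerate,}\\
p\chi(c)&\text{if $Q=c\,l^2$ with $l\neq0$ linear.}
\end{cases}
\end{equation}
In particular $\sum_r\chi(r^2-d)$ is $p-1$ for $d=0$, and $-1$ otherwise.

Put $e(a,b)=\sum_x\chi(x(x+a)(x+b))$. This does not change when $a,b$ are multiplied by a common non-zero square. The usual $2$-isogeny, followed by a translation, gives
\[
e(a^2,b^2)=e\bigl(-(a-b)^2,-(a+b)^2\bigr)=e\bigl(4ab,(a+b)^2\bigr).
\]
The Frobenius trace on $U_N$ is thus $-pe_N$, where
\begin{gather*}
e_{15}=e(1,16)=e(16,25),\qquad e_{24}=e(1,4)=e(-1,-9),\\
e_{120}=e(4,9)=e(-1,-25).
\end{gather*}

If $z=x+k^2/x$ with $k\neq0$, then $z\pm2k=(x\pm k)^2/x$. A given $z$ is of this form unless $z^2-4k^2$ is a non-square. So for any function $\varphi$,
\begin{equation}\label{eq:split}
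\sum_{x\ne0}\chi(x)\varphi(x+k^2/x)=\sum_z\bigl(\chi(z+2k)+\chi(z-2k)\bigr)\varphi(z).
\end{equation}
Taking $\alpha z+\beta$ as a new variable, we deduce for $\alpha\neq0$ that
\begin{equation}\label{eq:genus2}
\sum_x\chi\bigl(x(\alpha x^2+\beta x+\alpha k^2)(x^2+\gamma x+k^2)\bigr)
=\sum_\pm e(\alpha\gamma-\beta,\pm2k\alpha-\beta).
\end{equation}

\subsection{Proposition}\label{prop}
{\sl Up to semisimplification,
\begin{gather*}
P_{12,\emptyset}\cong P_{3,3}\cong U_{24},\qquad P_{1,2}\cong U_{120},\qquad
P_{123,3}\cong U_{15}\oplus U_{24}\oplus U_{120},\\
P_{13,23}\cong U_{15}^2\oplus U_{24}\oplus U_{120},\qquad
P_{13,13}\cong U_{24}^2\oplus U_{120}^2.
\end{gather*}}

We have to show that each $\Sigma(l_Il'_{I'})/p$ is the corresponding sum of the $e_N$. This is done in the next two subsections.

\subsection{The first four sums}

By the $S_3$-symmetry we may replace $l_1l_2'$ by $l_1l_3'$. Then none of the four products $g$ involves $s'$. Moreover $\chi(g)$ has sum zero on the plane $(s:t:t')$, because one linear factor of $g$ can be rescaled independently of the others. Now
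\begin{equation}\label{eq:square}
F=(s'+7s)^2-3(16s^2-t^2-14tt'-t'^2).
\end{equation}
Summing over $s'$ gives $\Sigma(g)/p=\sum_{C(\FF_p)}\chi(g)$, where $C$ is the conic
\[
16s^2=t^2+14tt'+t'^2,\qquad\text{that is,}\qquad (t'+7t)^2=16(s^2+3t^2).
\]
It is parametrised by
\[
(l_1:l_3:l_3')=\bigl((5m-9)(m-1):4(2m-3)(m-2):4m\bigr).
\]
\begin{itemize}
\item For $g=l_3l_3'$, put $x=2m-4$. The sum over $C$ is $e(1,4)=e_{24}$.
\item For $g=l_1l_3'$, put $x=5m-9$. The sum is $e(4,9)=e_{120}$.
\item For $g=l_1l_2$, project $C$ to $(s:t)$ and then put $x=s^2/t^2$. Using \eqref{eq:binary} at both steps, we get
\[
\sum_{\PP^1(\FF_p)}\chi\bigl((s^2-t^2)(s^2+3t^2)\bigr)=\sum_x\chi\bigl(x(x-1)(x+3)\bigr)=e_{24}.
\]
\item For $g=l_1l_2l_3l_3'$, put $t=1$ and $t'=x+1$. Then $16s^2=x^2+16x+16$ and $4g=x(x+1)(x+16)$. The sum is
\[
\sum_x\bigl(1+\chi(x^2+16x+16)\bigr)\chi\bigl(x(x^2+17x+16)\bigr).
\]
By \eqref{eq:genus2} this equals $e_{15}+e(-1,-9)+e(-1,-25)=e_{15}+e_{24}+e_{120}$.
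\end{itemize}

\subsection{The last two sums}\label{ss:lines}

Write $\xi=(s,t)$, $n(\xi)=s^2+3t^2$ and $b=ss'+3tt'$. We have $g=A(\xi)B(\xi')$ with $A=l_1l_3$ and $B=l_2l_3$ or $l_1l_3$. For each pair $\xi,\xi'\in\PP^1(\FF_p)$ we sum over the points $(r\xi:r'\xi')$ with $rr'\ne0$. On these $\chi(g)$ is constant, and
\[
F=n(\xi)r^2+14b\,rr'+n(\xi')r'^2.
\]
Including the two points with $rr'=0$ adds $\chi(n(\xi))+\chi(n(\xi'))$ to the inner sum. This does not affect the total, since $\chi(A)$ and $\chi(B)$ have sum zero on $\PP^1$.

By \eqref{eq:binary}, only the lines with $49b^2=n(\xi)n(\xi')$ contribute. We have $n(\xi)n(\xi')=b^2+3(st'-ts')^2$, so the condition factors as $st'-ts'=\pm4b$. Equivalently, $\xi'$ is proportional to
\[
\rho_\pm\xi=(s\mp12t,\ t\pm4s).
\]
For $\xi'=\rho_\pm\xi$ we find $F=n(\xi)(r+7r')^2$. The two lines coincide only if $n(\xi)=0$. Therefore
\[
\Sigma(g)/p=\sum_\pm\ \sum_{\xi\in\PP^1(\FF_p)}\chi\bigl(n(\xi)A(\xi)B(\rho_\pm\xi)\bigr).
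\]
For $B=A$ the two signs give equal sums: substitute $\xi\mapsto\rho_+\xi$ and use $\rho_-\rho_+=49$ and $n\circ\rho_+=49n$.

Since $t$ divides $A$, we may put $t=1$. Three sums $\sum_s\chi\bigl((s^2+3)(s+1)R\bigr)$ remain. In each, a linear substitution gives the shape \eqref{eq:genus2} up to a square factor:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
R&x&\alpha,\beta,\gamma,k&\text{sum}\\
\hline\hline
(1+4s)(-3s-13)&1+4s&-3,-58,-2,7&e(64,16)+e(64,100)\\
(1-4s)(5s+11)&1-4s&5,-74,-2,7&e(64,144)+e(64,4)\\
(1+4s)(5s-11)&5s-11&4,113,22,14&e(-25,-1)+e(-25,-225)\\
\hline
\end{array}
\]
The first two rows belong to $B=l_2l_3$ and give $e_{24}+e_{15}$ and $e_{120}+e_{15}$. The third belongs to $B=A$, counts twice, and gives $e_{120}+e_{24}$. This proves Proposition \ref{prop}. \qed

\subsection{Conclusion of the reduction}

By (b) and the Krull--Schmidt theorem, $M$ is over $\QQ(i)$ a direct sum of representations of dimension at most two. Its composition factors are among the $U_N$. These stay irreducible over $\QQ(i)$, since the $E_N$ have primes of multiplicative reduction and hence no CM. So $M$ is semisimple over $\QQ(i)$, and therefore over $\QQ$. Now \eqref{eq:M} and Proposition \ref{prop} give
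\begin{equation}\label{eq:Mfinal}
M\cong(U_{15}\oplus U_{24}\oplus U_{120})^3.
\end{equation}
By Lemma \ref{lem:descent}, Theorem \ref{thmX} follows from Theorem \ref{thmY}.

\section{Proof of Theorem \ref{thmY}}\label{s:Y}

\subsection{The weight two pieces}\label{ss:two}

By the $S_3$-symmetry, the traces on $P_{I,I}$ depend only on $|I|$. The terms with $|I|=1,2$ in \eqref{eq:diag} thus have nine composition factors $U_{24}$ and six $U_{120}$. The summand $M_{h_1}\cong M$ has three of each. So $U_{24}$ occurs at least six times in $H^3(Y)$, and $U_{120}$ at least three times. Neither is $W_1$, whose Hodge--Tate weights are $0$ and $3$. The multiplicities in (b) force
\[
W_9\cong U_{24},\qquad W_5\cong U_{120}.
\]

\subsection{Lemma}\label{lem:cong}
{\sl For large $p$, the Frobenius trace $a_p$ on $W_1$ is an even integer, independent of $\ell$. It is congruent modulo $5$ to the trace on $U_{24}$, and modulo $3$ to the trace on $U_{120}$.}

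\begin{proof}
The quotient $\PP^3/H$ is the Igusa quartic
\[
\mathcal I=\Bigl\{\sum z_j=0,\ \ \bigl(\sum z_j^2\bigr)^2=4\sum z_j^4\Bigr\}\subset\PP^5,
\qquad\text{with}\quad 12F=\sum z_j^2.
\]
These coordinates go back to Maschke. In terms of those of \cite[4.3]{BvG}, they are $-2y_0\pm6y_4$ and $y_0+3(\pm y_1\pm y_2\pm y_3)$ with an odd number of minus signs. The trace formula for the double cover $X/H\to\mathcal I$ reads
\begin{equation}\label{eq:Igusa}
a_p-5pe_{120}-9pe_{24}=-\sum_{z\in\mathcal I(\FF_p)}\chi\bigl(3\textstyle\sum z_j^2\bigr).
\end{equation}

Let $\pi$ be the permutation $(12345)$ or $(123)(456)$. Suppose that $\pi z=\lambda z$, with $\sum z_j=0$ and $\sum z_j^2\neq0$. Then $\lambda^2=1$, and so $\lambda=1$ because $\pi$ has odd order. Thus $z=(1:1:1:1:1:-5)$ or $(1:1:1:-1:-1:-1)$. Neither point lies on $\mathcal I$. Hence $\pi$ permutes the non-zero terms of the sum freely, and \eqref{eq:Igusa} is divisible by $15$. This gives $a_p\equiv-pe_{24}\bmod5$ and $a_p\equiv-pe_{120}\bmod3$.

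The trace on $H^3(X)$ is $-\sum_{x\in\PP^3(\FF_p)}\chi(F(x))$. It is even, since the $2$-group $H$ has no fixed point on $\PP^3$. The $e_N$ are even, since the $E_N$ have rational $2$-torsion. By Lemma \ref{lem:descent}, \eqref{eq:Mfinal} and \ref{ss:two}, $a_p$ is even too.
\end{proof}

\subsection{Two general results}\label{ss:general}

A rank two submotive of type $(3,0)+(0,3)$ in $H^3$ of a Calabi-Yau threefold over $\QQ$ comes from a newform of weight $4$ and trivial character. This is a consequence, due to Serre \cite[4.8]{Se}, of his conjecture, proved in \cite{KW}; see \cite[\S3]{GY} for this formulation. So there is such a newform $f$, with integer coefficients and of some level $N$, with $W_1\cong V_f$ for all $\ell$.

Carayol's local-global compatibility \cite{Ca} gives the following for a prime $q\neq\ell$. The elements of the inertia group $I_q$ act on $V_f$ with determinant $1$. Their traces are integers in $[-2,2]$, independent of $\ell$. Finally,
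\[
v_q(N)=2-\dim V_f^{I_q}+\mathrm{Sw}_q(V_f).
\]
The Swan conductor $\mathrm{Sw}_q$ is unchanged by reduction modulo $\ell$, because wild inertia is a pro-$q$ group.

\subsection{The level}

By (b), only $2,3,5$ can divide $N$. One checks that $a_7(E_{24})=a_7(E_{120})=0$. Since $T^2+7$ is irreducible modulo $5$ and modulo $3$, the modules $E_{24}[5]$ and $E_{120}[3]$ are irreducible. Lemma \ref{lem:cong}, with the theorems of Chebotarev and Brauer--Nesbitt, now gives isomorphisms of reductions
\begin{equation}\label{eq:res}
\bar V_f\cong\bar U_{24}\quad(\ell=5),\qquad \bar V_f\cong\bar U_{120}\quad(\ell=3).
\end{equation}
It also shows that for $\ell=2$ all traces on $V_f$ are even.

Take $(q,\ell)=(2,5)$. The curve $E_{24}$ has conductor exponent $3$ at $2$, so $\mathrm{Sw}_2(V_f)=1$. Wild inertia then acts through a non-trivial finite subgroup of $\mathrm{SL}_2$, which fixes no non-zero vector. Hence $v_2(N)=3$.

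Take $(q,\ell)=(3,5)$ or $(5,3)$. The relevant curve in \eqref{eq:res} has multiplicative reduction at $q$, with discriminant of valuation $2$. So $I_q$ acts on $\bar V_f$ unipotently and non-trivially. The trace of an element of $I_q$ on $V_f$ is thus congruent to $2$ modulo $\ell$. It is also even and lies in $[-2,2]$, so it equals $2$. Therefore $I_q$ acts on $V_f$ unipotently and non-trivially, and $v_q(N)=1$. Altogether $N=120$.

\subsection{Conclusion of the proof}

By \eqref{eq:res}, $a_7(f)\equiv0\bmod15$. There are six newforms in $S_4(\Gamma_0(120))$, and their coefficients $a_7$ are $-16,0,4,8,20,20$ \cite[120.4.a]{LMFDB}. So $a_7(f)=0$ and $f=f120$. Together with \ref{ss:two}, this proves Theorem \ref{thmY}, and hence Theorem \ref{thmX}. \qed

\subsection{Remark}

The results quoted in \ref{ss:general} are used only for $W_1$, and they can be traded for a computation. Formula \eqref{eq:Igusa} gives $a_p$ from a single count over $\FF_p$, and Livn\'e's criterion \cite{Li1} asks for fourteen primes $p\le73$, as in \cite{Sch}.

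\section{Proof of Theorem \ref{thmS}}\label{s:S}

By (c) it suffices to show that $W\cong\Sym^2V_{f1200}\otimes\chi_{-15}$. We use coefficients in $\bar\QQ_\ell$. Let $K=\QQ(i,\sqrt2,\sqrt3,\sqrt5,\sqrt7)$, and let $\FF_q$ be a residue field of $K$ of large characteristic. The formulas \eqref{eq:binary} and \eqref{eq:split} hold over $\FF_q$ as well. Put
\[
\mathcal E_z:\ y^2=x(x^2-4x+2-2z),\qquad L(z)=\sum_{x\in\FF_q}\chi\bigl(x(x^2-4x+2-2z)\bigr).
\]

\subsection{Lemma}\label{lem:prod}
{\sl Let $c^2-d^2=c'^2-d'^2=1$ in $\FF_q$, with $dd'\ne0$ and $c\ne\pm c'$. Then
\[
\sum_z\chi\bigl((z-cc')^2-d^2d'^2\bigr)L(z)=L(c)L(c').
\]}

\begin{proof}
Choose a character $\eta$ with $\eta^2=\chi$. The sum $\sum_r\eta(r)\chi(r^2-2zr+1)$ is unchanged when $\eta$ is replaced by $\bar\eta$, as $r\mapsto1/r$ shows. So twice this sum is $\sum_x\chi(x(x^4-2zx^2+1))$. By \eqref{eq:split}, the latter equals $2\sum_m\chi((m+2)(m^2-2-2z))=2L(z)$. Thus
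\[
L(z)=\sum_r\eta(r)\chi(r^2-2zr+1),\qquad\text{and so}\qquad\sum_zL(z)=0.
\]
Let $A,B$ be non-proportional binary quadratic forms with $\disc(A-rB)=r^2-2zr+1$. Sorting the points of $\PP^1$ by the value $r=A/B$ gives
\begin{equation}\label{eq:AB}
\sum_{\PP^1(\FF_q)}\eta(A)\bar\eta(B)=L(z).
\end{equation}
A common zero of $A$ and $B$ does no harm, since $\sum_r\eta(r)=0$.

Apply this to $A=\frac d2(x^2+y^2)+cxy$ and $B_\tau=\frac{d'}2(\tau x^2+\tau^{-1}y^2)+c'xy$, for which $z=cc'-dd'(\tau+\tau^{-1})/2$, and sum over $\tau\in\FF_q^\times$. On the right, each $z$ occurs $1+\chi((z-cc')^2-d^2d'^2)$ times, so we get the sum in the lemma. On the left, the points with $xy=0$ contribute zero. The others give, with $u=\tau x$,
\[
\sum_{x\ne0}\eta\bigl(A(x,1)/x\bigr)\ \sum_{u\neq0}\bar\eta\bigl(B_1(u,1)/u\bigr).
\]
By \eqref{eq:AB} for the pairs $(A,xy)$ and $(xy,B_1)$, this is $L(c)L(c')$.
\end{proof}

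\subsection{A piece of $H^2(S)$}

As in \ref{ss:quad}, the sign changes act on $S/\langle h_1\rangle$, and the quotient is the quadric $F=0$. Let $P\subset H^2(S)$ be the eigenspace belonging to $\theta_1\theta_2\theta_3\theta_3'$. Its Frobenius trace is the sum of $\chi(l_1l_2l_3l_3')$ over the quadric. Put $t=1$, $t'=x$, $\sigma=s^2$, and count the values of $s'$ by \eqref{eq:square}. The trace becomes
\[
\sum_{\sigma,x}(1+\chi(\sigma))\,\chi\bigl((\sigma-1)\,x\,(x^2+14x+1-16\sigma)\bigr).
\]
In the part without $\chi(\sigma)$, the quadratic in $\sigma$ has a double root only for $x=1,-15$. So this part is $2q$. In the other part, put $z=(47+32\sigma)/49$ and replace $x$ by $-7x/2$. It becomes
\[
\sum_z\chi\bigl((z-\tfrac{47}{49})(z-\tfrac{79}{49})\bigr)L(z).
\]
Now take
\[
c=-\frac{\sqrt3\,(1+2\sqrt{-5})}{2+3\sqrt{-5}},\qquad d=\frac{4i}{2+3\sqrt{-5}},
\]
and obtain $c',d'$ by changing the sign of $\sqrt{-5}$. Then $c^2-d^2=1$, $cc'=\frac{63}{49}$ and $dd'=-\frac{16}{49}$. By Lemma \ref{lem:prod}, the trace on $P$ is $2q+L(c)L(c')$. So over $K$, up to semisimplification,
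\begin{equation}\label{eq:P}
P\cong\bar\QQ_\ell(-1)^2\oplus\bigl(H^1(\mathcal E_c)\otimes H^1(\mathcal E_{c'})\bigr).
\end{equation}
Substituting $c$ into $j(\mathcal E_c)=64(5+3c)^3/((1-c)^2(1+c))$ gives exactly \eqref{eq:j}. Thus $\mathcal E_c\cong E$ over $\bar\QQ$.

\subsection{Conclusion of the proof}

The number \eqref{eq:j} has no real conjugate, so $\mathcal E_c$ and $\mathcal E_{c'}$ have no CM. If they were not isogenous over $\bar\QQ$, the tensor product in \eqref{eq:P} would be irreducible over every finite extension of $K$, by Serre's open image theorem and Faltings' isogeny theorem. But by (c), the composition factors of $H^2(S)$ over a large number field have dimension at most three. So the curves are isogenous.

Hence $R=\Sym^2V_{f1200}$ is a composition factor of $H^2(S)$ over some number field. It is irreducible on every open subgroup, so by (c) it agrees with $W$ on an open normal subgroup. Schur's lemma gives $W\cong R\otimes\psi$ over $\QQ$, for a unique character $\psi$ of finite order.

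The representation $R(1)$ is self-dual with determinant $\chi_3$. By Poincar\'e duality on $T_S$, the dual of $W(1)$ is $W(1)$ or $W(1)\otimes\chi_{-1}$. Hence $\psi^4=1$. Comparing determinants with (c) gives $\psi^3=\chi_{-5}\chi_3=\chi_{-15}$. Therefore $\psi=\chi_{-15}$. \qed

\end{document}
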